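\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{named}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{named}
\newtheorem{thm}{}[section]
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title{Kirszbraun by sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Kirszbraun's theorem for Alexandrov spaces from point-on-side
comparison, by sliding a point and its prospective image along two geodesics.
The argument needs no tangent spaces and no barycenters.
\end{abstract}

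\section{Introduction}

A map is called \emph{short} if it does not increase distances.
By a theorem of Kirszbraun \cite{kirszbraun}, a partially defined short map
between Euclidean spaces is the restriction of a short map defined everywhere.
The many proofs for Euclidean and Hilbert spaces are surveyed by
Gutev~\cite{gutev}.

Lang and Schroeder \cite{LS} carried the theorem over to maps from a space with
curvature $\ge\kappa$ to a space with curvature $\le\kappa$; for this purpose
they developed a calculus in the tangent cones of both spaces.
Alexander, Kapovitch and Petrunin \cite[5.1]{AKP} found a shorter proof and
weakened the assumption needed for $\kappa>0$; the proof also appears in their
book \cite{book}.
It finds Euclidean subcones in generic tangent spaces of the source, and deduces
a form of Sturm's inequality \cite{sturm} for $n+1$ points.
Kleiner's barycentric simplex \cite{kleiner}, a separating hyperplane and the
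first variation formula then settle the case of finite sets, and a Helly-type
theorem leads to arbitrary sets.

We prove the theorem in the full generality of \cite{AKP} without these steps.
Call a point of the source good if it can be given an image with error less than
a fixed $c>0$.
If $p$ is bad, take a good point almost nearest to $p$, and push it toward $p$,
keeping its image, until it becomes bad.
Some point $w$ in the domain of the given map $f$ is responsible for this.
Now slide the pushed point toward $w$ and its image toward $f(w)$.
The error drops to first order, while the distance to $p$ grows at most to
second order.
This produces good points that are too close to $p$.

This argument treats $\kappa\le0$.
As in \cite{AKP}, the case $\kappa>0$ is reduced to $\kappa=0$ by passing to
cones; that reduction is theirs, and we only change its last step.

\parbf{Structure of the paper.}
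Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:lemmas} draws two consequences from point-on-side comparison,
and Section~\ref{sec:kirszbraun} contains the theorem and its proof.
Related ideas are discussed in Section~\ref{sec:comments}.
Appendix~\ref{sec:nested} recalls why nested convex sets have a common point.

\section{Preliminaries}\label{sec:prelim}

\parbf{Metric spaces.}
We write $|xy|$ for the distance, $[xy]$ for a choice of minimizing geodesic,
and $B(x,R)$, $\bar B[x,R]$ for the open and closed balls.
Spaces are nonempty and distances are finite.
(If infinite distances are allowed, treat each metric component of the source
separately.)
Set $\varpi^\kappa=\pi/\sqrt\kappa$ for $\kappa>0$, and $\varpi^\kappa=\infty$
otherwise.

\parbf{Curvature bounds.}
A $\CBB(\kappa)$ space is a complete length space in which, for any four points,
the three model angles at one of them add up to at most $2\pi$ whenever they are
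defined.
In a $\CAT(\kappa)$ space, points at distance $<\varpi^\kappa$ are joined by
geodesics, and triangles of perimeter $<2\varpi^\kappa$ are thin.
We assume neither local compactness nor finite dimension.

Consider a triple $a,b,v$ of perimeter $<2\varpi^\kappa$ and a point $m\in[ab]$.
Let $\tilde a,\tilde b,\tilde v$ be its model triangle in the plane of curvature
$\kappa$, and let $\tilde m\in[\tilde a\tilde b]$ correspond to $m$.
\emph{Point-on-side comparison} says that $|mv|\ge|\tilde m\tilde v|$ in a
$\CBB(\kappa)$ space, and $|mv|\le|\tilde m\tilde v|$ in a $\CAT(\kappa)$ space.

Every $\CBB(\kappa)$ space embeds isometrically in a geodesic $\CBB(\kappa)$
space, namely its ultrapower.
For $\kappa\le0$, a $\CAT(\kappa)$ space is $\CAT(0)$, so its balls are convex.
All of this can be found in \cite{book}.

\parbf{Comparison in formulas.}
For $\kappa=0$ and $\kappa=-1$ we use the following notation, where
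$t\in[0,1]$ and $\ell,u\ge0$:
\[
\begin{array}{c|ccc}
 & h(x,y) & \sn\ell & H_t(\ell,u)\\ \hline
\kappa=0 & |xy|^2 & \ell & u+t(1-t)\ell^2\\
\kappa=-1 & \cosh|xy| & \sinh\ell & u\cdot N_t(\ell)
\end{array}
\]
Here $N_t(\ell)=\sqrt{(1-t)^2+2t(1-t)\cosh\ell+t^2}$, so that
\begin{equation}\label{eq:N}
1\le N_t(\ell)\le 1-t+t\cosh\ell .
\end{equation}
In both cases $H_t(\ell,u)$ is nondecreasing in $\ell$, and
\begin{equation}\label{eq:slope}
H_t(\ell,u+\delta)\ge H_t(\ell,u)+\delta\qquad\text{for }\delta\ge0.
\end{equation}

The \emph{$t$-point} of $[ab]$ is the point $m\in[ab]$ with
$(1-t)\sn|am|=t\sn|mb|$.
In the Euclidean plane it is $(1-t)a+tb$.
In the hyperboloid model of the hyperbolic plane it is the same combination
divided by $N_t(|ab|)$, and $\sinh|am|=t\sinh|ab|/N_t(|ab|)$.
Hence, in both cases,
\begin{equation}\label{eq:step}
|am|\le t\sinh|ab|.
\end{equation}
Computing $h(\tilde m,\tilde v)$ by means of the scalar product, we can write
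point-on-side comparison for the $t$-point $m$ of $[ab]$ as
\begin{align}
H_t\bigl(|ab|,h(m,v)\bigr)&\ge(1-t)\,h(a,v)+t\,h(b,v)
 &&\text{in }\CBB(\kappa),\label{eq:CBB}\\
H_t\bigl(|ab|,h(m,v)\bigr)&\le(1-t)\,h(a,v)+t\,h(b,v)
 &&\text{in }\CAT(\kappa).\label{eq:CAT}
\end{align}
In a $\CAT(1)$ space, if $a,b,v$ has perimeter $<2\pi$ and $m\in[ab]$, the
comparison reads
\begin{equation}\label{eq:sphere}
\sin|ab|\cos|mv|\ge\sin|mb|\cos|av|+\sin|am|\cos|bv|.
\end{equation}

\parbf{Cones.}
This paragraph is needed only for $\kappa>0$.
If $\diam X\le\pi$, then $\Cone X$ consists of the points $\rho\cdot x$ with
$\rho\ge0$ and $x\in X$; the squared distance from $\rho\cdot x$ to
$\tau\cdot y$ is $\rho^2+\tau^2-2\rho\tau\cos|xy|$.
We use the same three classical facts as \cite{AKP}.
\begin{enumerate}
\item[(a)] The cone over a complete $\CAT(1)$ space is complete and $\CAT(0)$
\cite[I.5.9, II.3.14]{BH}.
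\item[(b)] The cone over a $\CBB(1)$ space of diameter $\le\pi$ is $\CBB(0)$
\cite[\S4]{BGP}, \cite{book}.
\item[(c)] A $\CBB(1)$ space of diameter $>\pi$ is a line, a half-line, a
segment or a circle \cite[\S3]{BGP}, \cite{book}.
\end{enumerate}

\section{Two comparison lemmas}\label{sec:lemmas}

In this section $\kappa\in\{0,-1\}$, the space $\cL$ is $\CBB(\kappa)$, and
$\cU$ is $\CAT(\kappa)$.
The first lemma says that sliding reduces the error.

\begin{thm}[Sliding lemma]\label{lem:slide}
Let $m$ and $m'$ be the $t$-points of geodesics $[xw]$ in $\cL$ and $[x'w']$ in
$\cU$, where $|xw|\le|x'w'|$.
Suppose $v\in\cL$, $v'\in\cU$ and $\delta\ge0$ satisfy
\[|w'v'|\le|wv|\qquad\text{and}\qquad h(x',v')\le h(x,v)+\delta.\]
Then $h(m',v')\le h(m,v)+(1-t)\delta$.
\end{thm}

\begin{proof}
Set $\ell=|xw|$.
Using $\ell\le|x'w'|$ and \eqref{eq:CAT}, then the assumptions, and finally
\eqref{eq:CBB} and \eqref{eq:slope}, we get
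\begin{align*}
H_t\bigl(\ell,h(m',v')\bigr)
&\le(1-t)\,h(x',v')+t\,h(w',v')\\
&\le(1-t)\,h(x,v)+t\,h(w,v)+(1-t)\delta\\
&\le H_t\bigl(\ell,\,h(m,v)+(1-t)\delta\bigr).
\end{align*}
By \eqref{eq:slope}, the function $H_t(\ell,\cdot)$ is strictly increasing.
\end{proof}

The second lemma controls the distance to $p$ during the slide.

\begin{thm}[Pythagorean lemma]\label{lem:pyth}
Let $\bar x$ be an interior point of a geodesic $[xp]$ in $\cL$, and suppose
$|\bar xw|\le|xw|$.
Then every $m\in[\bar xw]$ satisfies
\begin{align*}
|pm|^2&\le|px|^2+|\bar xm|^2&&\text{if }\kappa=0,\\
\cosh|pm|&\le\cosh|px|\cdot\cosh|\bar xm|&&\text{if }\kappa=-1.
\end{align*}
\end{thm}

\begin{proof}
By the triangle inequality,
$|xm|\ge|xw|-|mw|\ge|\bar xw|-|mw|=|\bar xm|$.
The point $\bar x$ is the $s$-point of $[xp]$ for some $s\in(0,1)$.
So for $u=h(\bar x,m)$, inequality \eqref{eq:CBB} gives
\[s\,h(p,m)\le H_s(|px|,u)-(1-s)u.\]
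If $\kappa=0$, the right-hand side is at most $s(u+|px|^2)$.
If $\kappa=-1$, it is at most $su\cosh|px|$ by \eqref{eq:N}.
Divide by $s$.
\end{proof}

\section{Kirszbraun's theorem}\label{sec:kirszbraun}

Here is the theorem of Lang and Schroeder in the form given to it by Alexander,
Kapovitch and Petrunin.

\begin{thm}[Kirszbraun's theorem]\label{thm:main}
Let $\cL$ be a $\CBB(\kappa)$ space, $\cU$ a complete $\CAT(\kappa)$ space, and
$f\colon Q\to\cU$ a short map on a subset $Q\subset\cL$.
If $\kappa>0$, suppose that $f(Q)\subset\bar B[z,\varpi^\kappa/2]$ for some
$z\in\cU$.
Then $f$ is the restriction of a short map $\cL\to\cU$.
\end{thm}

We may assume that $Q\ne\emptyset$ and, by rescaling, that
$\kappa\in\{-1,0,1\}$.
The heart of the proof is an approximate extension to one more point.

\begin{thm}[Bounded$+$one lemma]\label{lem:key}
Suppose in addition that $\kappa\in\{0,-1\}$, that $\cL$ is geodesic and that
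$Q$ is bounded.
Then for any $p\in\cL$ and $\varepsilon>0$ there is $q\in\cU$ such that
\[h(q,f(w))\le h(p,w)+\varepsilon\qquad\text{for all }w\in Q.\]
\end{thm}

\begin{proof}
For $x\in\cL$ and $y\in\cU$, define the error of sending $x$ to $y$, and the
least error at $x$, by
\[E(x,y)=\sup_{w\in Q}\bigl\{h(y,f(w))-h(x,w)\bigr\},
\qquad e(x)=\inf_{y\in\cU}E(x,y).\]
Both are finite, and $e\le0$ on $Q$ since $f$ is short.
Choose $R$ with $Q\subset B(p,R)$.
On $B(p,3R+1)$ the functions $h(\cdot,w)$, $w\in Q$, have a common Lipschitz
constant; it also serves for $e$ and for every $E(\cdot,y)$.
All the points of $\cL$ chosen below lie in this ball.

It suffices to show that $e(p)\le0$.
Suppose instead that $e(p)>c>0$, and let $r$ be the distance from $p$ to the set
$\{e<c\}$.
Then $0<r<R$, and
\begin{equation}\label{eq:ball}
e\ge c\quad\text{on }B(p,r).
\end{equation}
Let $t>0$ be small; in particular, $t^2<\min\{1,r\}$.
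The constants implied by $O(\cdot)$ will depend only on $R$ and $r$.

\smallskip\noindent\emph{Pushing.}
Choose $x\in\cL$ and $y\in\cU$ with $E(x,y)<c$ and $r\le|px|<r+t^2$.
Let $\bar x\in[xp]$ be the point with $|x\bar x|=t^2$.
Then $|p\bar x|<r$, so \eqref{eq:ball} and the Lipschitz bound give
\[c\le E(\bar x,y)\le c+O(t^2).\]
Since $c>\max\{0,E(x,y)\}$, there is $w\in Q$ with
\[h(y,f(w))-h(\bar x,w)>\max\{0,E(x,y)\}.\]
As $E(x,y)\ge h(y,f(w))-h(x,w)$, it follows that
\begin{equation}\label{eq:two}
|\bar xw|<|y\,f(w)|\qquad\text{and}\qquad|\bar xw|<|xw|.
\end{equation}

\smallskip\noindent\emph{Sliding.}
Let $m$ and $m'$ be the $t$-points of $[\bar xw]$ and $[y\,f(w)]$.
By the first inequality in \eqref{eq:two}, the sliding lemma (\ref{lem:slide})
applies to these geodesics, with $\delta=E(\bar x,y)$, any $v\in Q$, and
$v'=f(v)$.
Therefore
\begin{equation}\label{eq:gain}
e(m)\le E(m,m')\le(1-t)\,E(\bar x,y)\le c-ct+O(t^2).
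\end{equation}

By the second inequality in \eqref{eq:two}, the Pythagorean lemma
(\ref{lem:pyth}) applies as well.
We have $|px|<r+t^2$, and $|\bar xm|\le t\sinh 2R$ by \eqref{eq:step}.
Since $r>0$, the lemma yields
\[|pm|\le r+O(t^2).\]
So the geodesic $[pm]$ contains a point of $B(p,r)$ at distance $O(t^2)$
from~$m$.
By \eqref{eq:ball} and the Lipschitz bound,
\[e(m)\ge c-O(t^2).\]
For small $t$ this contradicts \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of \ref{thm:main} for $\kappa\le0$]
Replacing $\cL$ by its ultrapower, we may assume that it is geodesic.
By Zorn's lemma, it is enough to extend $f$ to one additional point $p$.
For integers $n>\dist(p,Q)$, set
\[K_n=\bigl\{\,q\in\cU : h(q,f(w))\le h(p,w)+\tfrac1n
\ \text{ for all }w\in Q\cap B(p,n)\,\bigr\}.\]
These sets are nested, and nonempty by Lemma~\ref{lem:key}.
Each is an intersection of closed balls, so it is closed, bounded and convex.
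Hence they have a common point $q$ (Lemma~\ref{lem:nested}).
Then $|q\,f(w)|\le|pw|$ for all $w\in Q$, and we send $p$ to~$q$.
\end{proof}

The remaining case follows \cite{AKP}, except that one use of
\eqref{eq:sphere} takes the place of their asymptotic ray.

\begin{proof}[Proof of \ref{thm:main} for $\kappa=1$]
By \eqref{eq:sphere} with $v=z$, the ball $\bar B[z,\pi/2]$ contains every
geodesic of length $<\pi$ with ends in it.
Two of its points at distance $\pi$ are joined by a geodesic through $z$.
So this ball is a complete geodesic $\CAT(1)$ space, and we may assume that it
is all of $\cU$.

If $\diam\cL>\pi$, then $\cL$ is an interval or a circle by (c).
Extend $f$ to the closure of $Q$ by continuity.
Send each complementary arc at constant speed to a geodesic joining the images
of its ends; if only one end lies in the closure of $Q$, send the whole arc to
the image of that end.
The speeds are at most $1$, so this extension is short.

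Now let $\diam\cL\le\pi$.
Again it is enough to extend $f$ to one point $p$.
The map $\tau\cdot w\mapsto\tau\cdot f(w)$ from $\Cone Q$ to $\Cone\cU$ is
short.
By (a), (b) and the case $\kappa=0$, it has a short extension to $\Cone\cL$.
Let $\rho\cdot y$, with $y\in\cU$, be the image of $1\cdot p$.
Then
\[\rho^2-2\rho\tau\cos|y\,f(w)|\le1-2\tau\cos|pw|\]
for all $w\in Q$ and $\tau\ge0$.
Taking $\tau=0$ and $\tau\to\infty$, we get
\begin{equation}\label{eq:cone}
\rho\le1\qquad\text{and}\qquad\rho\cos|y\,f(w)|\ge\cos|pw|.
\end{equation}

Choose $q\in[yz]$ with $\sin|qz|=\rho\sin|yz|$.
We claim that
\begin{equation}\label{eq:lift}
\cos|qv|\ge\rho\cos|yv|\qquad\text{for all }v\in\cU.
\end{equation}
By continuity we may assume $|zv|<\pi/2$; then $\cos|zv|>0$ and the triple
$y,z,v$ has perimeter $<2\pi$.
If $y=z$, then $q=z$ and the claim is clear.
Otherwise $\sin|yz|>0$, and \eqref{eq:sphere} gives
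\[\sin|yz|\cos|qv|\ge\sin|qz|\cos|yv|+\sin|yq|\cos|zv|
\ge\rho\sin|yz|\cos|yv|.\]

By \eqref{eq:cone} and \eqref{eq:lift}, $\cos|q\,f(w)|\ge\cos|pw|$ for all
$w\in Q$.
Both distances lie in $[0,\pi]$, so $|q\,f(w)|\le|pw|$, and we send $p$ to~$q$.
\end{proof}

\section{Comments}\label{sec:comments}

\parbf{The error function.}
Choosing the image of a new point by minimizing the worst error is a classical
device; see Schoenberg \cite{schoenberg}.
When $\cL=\cU$ is a Hilbert space, $E(x,y)+|x|^2-|y|^2$ is the Fitzpatrick
function of the monotone operator associated with $f$, evaluated at
$(x+y,x-y)$.
Reich and Simons \cite{RS} proved Kirszbraun's theorem in Hilbert spaces by
applying Fenchel duality to Fitzpatrick functions.
The idea of varying $x$ and $y$ together was suggested by the use of these
functions in the work of Simons and Z\u{a}linescu \cite{SZ}.

\parbf{Why no averaging is needed.}
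The proofs in \cite{LS} and \cite{AKP} look for an obstruction at $p$ itself.
There many points of $Q$ act at once, and they have to be averaged in both
spaces.
In Lemma~\ref{lem:key}, the push toward $p$ singles out one point $w$, and
sliding toward it improves the bound for all points of $Q$ simultaneously.

\parbf{Positive curvature.}
On the sphere, the analog of $N_t(\ell)$ is at most $1$, so the proof of the
sliding lemma does not carry over.
This is why we keep the passage to cones for $\kappa>0$.

\appendix
\section{Nested convex sets}\label{sec:nested}

The following fact and its proof are standard.
It is the sequential case of the Helly-type theorem used in \cite{LS} and
\cite{AKP}.

\begin{thm}[Lemma]\label{lem:nested}
In a complete $\CAT(0)$ space, any sequence $K_1\supset K_2\supset\dots$ of
nonempty closed bounded convex sets has a common point.
\end{thm}

\begin{proof}
Fix a point $o$.
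The sequence $r_n=\dist(o,K_n)$ is nondecreasing and bounded; let $r$ be its
limit.
Choose $y_n\in K_n$ with $|oy_n|^2\le r^2+\frac1n$.
For $k\ge n$ the midpoint of $[y_ny_k]$ lies in $K_n$, so \eqref{eq:CAT} gives
\[r_n^2+\tfrac14|y_ny_k|^2\le r^2+\tfrac1n.\]
Thus $(y_n)$ is a Cauchy sequence, and its limit belongs to every $K_n$.
\end{proof}

\end{document}
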